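\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathscr{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf The small-ball constant of the stochastic\\ heat equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoshnevisan, Kim, and Mueller identified the small-ball constant of the nonlinear stochastic heat equation at a fixed spatial point. We give a short proof of their theorem, which also covers unbounded noise coefficients and corrects a factor of two. The linear solution differs from a fractional Brownian motion by the heat flow of a Brownian path, and we bound that flow pathwise by Brownian bridges. This replaces the entropy theory of small balls. We also derive their Chung-type law of the iterated logarithm (LIL) and their exceptional flat points from a single argument on a Cantor set.
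\end{abstract}

\noindent{\it Keywords:} Stochastic heat equation, small-ball constant, Brownian bridge, flat points.\\
{\it AMS 2020 subject classification:} Primary 60H15; Secondary 60G17, 60G22.

\section{Introduction and main results}

The small-ball problem for a continuous process asks how unlikely it is that the process stays in a narrow strip for a given length of time. Chung \cite{Chung} showed, for random walks and Brownian motion, that the answer determines the slowest rate at which the running maximum can grow. Li and Shao \cite{LS} survey the Gaussian theory that followed.

This paper concerns the equation
\begin{equation}\label{spde}
\partial_t u=\kappa\,\partial_x^2u+\sigma(u)\dot W\quad\text{on }(0,\infty)\times\T,
\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\T=\R/(2\Z)$ is identified with $[-1,1]$, $\kappa>0$ is a constant, and $\dot W$ is space-time white noise. The functions $\sigma:\R\to\R$ and $u_0:\T\to\R$ are deterministic and Lipschitz.

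Small-ball bounds for such equations were obtained by Athreya, Joseph, and Mueller \cite{AJM} and by Foondun, Joseph, and Kim \cite{FJK}. Chung-type LILs were proved by Chen \cite{Chen} and, in the Gaussian case, by Lee and Xiao \cite{LX}. Khoshnevisan, Kim, and Mueller \cite{KKM} then found the exact small-ball constant of $t\mapsto u(t,x)$. Parts of their work have since been extended to linear fractional equations \cite{GSWX,LW} and, without exact small-ball constants, to space-time increments \cite{HL}.

To state their theorem, let $F$ be the continuous centered Gaussian process with $F(0)=0$ and $\E|F(t)-F(s)|^2=|t-s|^{1/2}$, that is, fractional Brownian motion of index $1/4$. By Li and Linde \cite{LL} and Shao \cite{Shao}, the limit
\begin{equation}\label{lambda}
\lambda=-\lim_{r\downarrow0}r^4\log\P\Big\{\sup_{t\in[0,1]}|F(t)|\le r\Big\}
\end{equation}
exists in $(0,\infty)$. Put
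\[
\Lambda=\frac{\lambda}{\pi\kappa}.
\]

\begin{theorem}\label{th:main}
Let $\phi:(0,1)\to(0,\infty)$ satisfy $\phi(\eps)\to\infty$ and $\phi(\eps)=O(|\log\eps|)$ as $\eps\downarrow0$. Then, for each $x\in\T$,
\[
\lim_{\eps\downarrow0}\frac1{\phi(\eps)}\log
\P\bigg\{\sup_{t\in[0,\eps]}|u(t,x)-u_0(x)|\le\Big(\frac{\eps}{\phi(\eps)}\Big)^{1/4}\bigg\}
=-\Lambda\,|\sigma(u_0(x))|^4 .
\]
\end{theorem}

This is \cite[Theorem 1.1]{KKM}, without the assumptions made there that $\sigma$ is bounded and $\phi$ is monotone.

\begin{remark}\label{rem:constant}
The December 2023 version of \cite{KKM}, whose numbering we follow, has $\kappa=1$ in the equation and $2\lambda/\pi$ in place of $\Lambda$. These two choices do not match, because the decomposition quoted in its Lemma 2.3 is the one for $\kappa=1/2$. The covariances \eqref{covH} and \eqref{covT} below show that the constant is $2\lambda/\pi$ for $\kappa=1/2$ and $\lambda/\pi$ for $\kappa=1$. We keep $\kappa$ general to cover both readings, and we write $\Lambda$ wherever \cite{KKM} has $2\lambda/\pi$.
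\end{remark}

Our proof keeps the outline of \cite{KKM}. One compares $u$ with the solution $H$ of the linear equation on $\R$, an idea that goes back to \cite{HP,KSXZ}. One then adds to $H$ an independent process $T$ to obtain a multiple of $F$, as in Lei and Nualart \cite{LN}. The work lies in showing that neither step changes the constant, and we shorten both.

\begin{enumerate}
\item[(1)] In \cite{KKM}, the small balls of $T$ are estimated through its canonical metric, a nonlinear recursion for its covering numbers, and Talagrand's entropy theorem \cite[Lemma 2.2]{Tal}. For an analogous remainder, Li, Tong, and Wang \cite[Lemma 2.1]{LTW} have a quicker covering argument, which still ends with that theorem. We instead realize $T$ as the heat flow of a two-sided Brownian motion, as in the pinned string of Mueller and Tribe \cite{MT}. Then $T$ is small whenever its initial profile is small. This event costs only $\exp\{-O(r^{-2})\}$, which is negligible next to $\exp\{-\Lambda r^{-4}\}$. We have not seen the representation used in this way before.

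\item[(2)] In \cite{KKM}, $u$ is compared with a Gaussian field on $\T$, and that field with $H$, by means of concentration of measure, exponential moments, and a space-time modulus of continuity. We compare $u$ with $H$ directly, at one point, using moments of a fixed order. This is also why $\sigma$ may be unbounded.
\end{enumerate}

The same tools give the two other results of \cite{KKM}, namely its Corollary 1.2 and Theorem 1.3. For $0<\eps<\e^{-\e}$ let
\[
\psi(\eps)=\Big(\frac{\eps}{\log|\log\eps|}\Big)^{1/4},\qquad
M_u(\eps,x)=\frac1{\psi(\eps)}\sup_{t\in[0,\eps]}|u(t,x)-u_0(x)| .
\]

\begin{corollary}\label{cor:chung}
For each fixed $x\in\T$, almost surely,
\[
\liminf_{\eps\downarrow0}M_u(\eps,x)=\Lambda^{1/4}|\sigma(u_0(x))|.
\]
\end{corollary}

\begin{theorem}\label{th:flat}
Fix $\chi\in[0,\infty]$, and agree that $\infty\cdot0=0$. Almost surely there is a point $x\in\T$ for which $\chi^{1/4}|\sigma(u_0(x))|$ is a subsequential limit of $M_u(\eps,x)$ as $\eps\downarrow0$. If $\chi\le\Lambda$, then $x$ can be chosen so that this number equals $\liminf_{\eps\downarrow0}M_u(\eps,x)$.
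\end{theorem}

We write $\|X\|_k$ for the $L^k(\Omega)$-norm and $\|f\|_{C[0,\eps]}$ for $\sup_{t\in[0,\eps]}|f(t)|$. Constants implied by $\lesssim$ and $\asymp$ may depend on $\kappa$, $\sigma$, $u_0$, and on fixed parameters such as $k$. Functions on $\T$ are regarded as $2$-periodic functions on $\R$.

Section \ref{sec:linear} finds the small-ball constant of $H$. Section \ref{sec:nonlinear} transfers it to $u$, which proves Theorem \ref{th:main}. Section \ref{sec:flat} is needed only for Corollary \ref{cor:chung} and Theorem \ref{th:flat}. No result of \cite{KKM} is used.

\section{The linear case}\label{sec:linear}

Extend $W$ from $\R_+\times[-1,1]$ to a white noise on $\R_+\times\R$. Let $G_t$ be the $N(0,2\kappa t)$ density, and let $H$ be the continuous version of
\[
H(t,x)=\int_{(0,t)\times\R}G_{t-s}(x-y)\,W(\d s\,\d y).
\]
By the semigroup property,
\begin{equation}\label{covH}
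\E[H(t,x)H(s,x)]=\int_0^{s\wedge t}G_{t+s-2r}(0)\,\d r
=\frac{\sqrt{t+s}-\sqrt{|t-s|}}{2\sqrt{\pi\kappa}} .
\end{equation}
Hence, for all $x\in\R$ and $\eps>0$,
\begin{equation}\label{scaling}
\|H(\cdot,x)\|_{C[0,\eps]}\ \text{ has the same law as }\ \eps^{1/4}\|H(\cdot,0)\|_{C[0,1]} .
\end{equation}

\begin{proposition}\label{pr:H}
$\lim_{r\downarrow0}r^4\log\P\{\|H(\cdot,0)\|_{C[0,1]}\le r\}=-\Lambda$.
\end{proposition}

We need two classical facts. The first is Anderson's inequality \cite{And}: if $X$ and $Y$ are independent continuous processes and $X$ is centered Gaussian, then
\begin{equation}\label{anderson}
\P\{\|X+Y\|_{C[0,\eps]}\le r\}\le\P\{\|X\|_{C[0,\eps]}\le r\}\qquad(\eps,r>0).
\end{equation}
The second is Kolmogorov's formula for a standard Brownian bridge $b$ (see \cite{Doob,Feller}):
\begin{equation}\label{bridge}
\P\{\|b\|_{C[0,1]}\le r\}=\frac{\sqrt{2\pi}}{r}\sum_{n\ge1}\e^{-(2n-1)^2\pi^2/(8r^2)}\qquad(r>0).
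\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:H}]
Let $B$ be a two-sided standard Brownian motion with $B(0)=0$, independent of $W$. Define
\[
S=\sup_{y\in\R}\frac{|B(y)|}{1+|y|},\qquad
T(t)=\frac1{\sqrt{2\kappa}}\int_\R G_1(y)B(y\sqrt t)\,\d y .
\]
The process $s\mapsto(1-s)B(s/(1-s))$ is a Brownian bridge \cite{Doob}, and it equals $B(y)/(1+y)$ at $y=s/(1-s)$. Thus $S$ is the larger of two independent copies of $\|b\|_{C[0,1]}$. Keeping only the first term of \eqref{bridge}, we get
\begin{equation}\label{S}
\P\{S\le r\}\ge\e^{-\pi^2/(4r^2)}\qquad(0<r\le1).
\end{equation}
The process $T$ is continuous, centered, and Gaussian, and its definition gives
\begin{equation}\label{TS}
\|T\|_{C[0,1]}\le cS,\qquad\text{where }c=\frac1{\sqrt{2\kappa}}\int_\R G_1(y)(1+|y|)\,\d y .
\end{equation}

Since $\E[B(y)B(z)]=\frac12(|y|+|z|-|y-z|)$ and $\int G_t(y)|y|\,\d y=2\sqrt{\kappa t/\pi}$,
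\begin{equation}\label{covT}
\E[T(t)T(s)]=\frac{\sqrt t+\sqrt s-\sqrt{t+s}}{2\sqrt{\pi\kappa}} .
\end{equation}
Adding \eqref{covH} and \eqref{covT} shows that $X=H(\cdot,0)+T$ has the law of $(\pi\kappa)^{-1/4}F$. So, by \eqref{lambda},
\begin{equation}\label{X}
\lim_{r\downarrow0}r^4\log\P\{\|X\|_{C[0,1]}\le r\}=-\Lambda .
\end{equation}

Finally,
\[
\P\{\|X\|_{C[0,1]}\le r\}\le\P\{\|H(\cdot,0)\|_{C[0,1]}\le r\}
\le\frac{\P\{\|X\|_{C[0,1]}\le r+cr^{3/2}\}}{\P\{S\le r^{3/2}\}} .
\]
The first inequality is \eqref{anderson}. The second follows from \eqref{TS} and the independence of $H$ and $S$. By \eqref{S}, the logarithm of the denominator is $O(r^{-3})$. Take logarithms, multiply by $r^4$, and apply \eqref{X} to both sides.
\end{proof}

\section{Linearization, and proof of Theorem \ref{th:main}}\label{sec:nonlinear}

Let $p_t(x)=\sum_{n\in\Z}G_t(x+2n)$. The solution of \eqref{spde} is the continuous adapted field that satisfies
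\begin{equation}\label{mild}
u(t,x)=(p_t*u_0)(x)+\int_{(0,t)\times[-1,1]}p_{t-s}(x-y)\sigma(u(s,y))\,W(\d s\,\d y).
\end{equation}
The standard existence theory \cite[Chapter 3]{Walsh} gives $\sup_{t\le1,\,x}\|u(t,x)\|_k<\infty$ for every $k\ge2$, and hence the same bound for $\sigma(u)$. We also use the Burkholder--Davis--Gundy inequality in the following form \cite{Kh}: for predictable $\Phi$ and $k\ge2$,
\begin{equation}\label{bdg}
\Big\|\int\Phi\,\d W\Big\|_k^2\le4k\iint\|\Phi(s,y)\|_k^2\,\d s\,\d y .
\end{equation}

Define the linearization error by
\[
\cE(t,x)=u(t,x)-u_0(x)-\sigma(u_0(x))H(t,x).
\]

\begin{proposition}\label{pr:error}
For every $\nu>0$, uniformly in $\eps\in(0,1]$ and $|x|\le1/2$,
\[
\P\{\|\cE(\cdot,x)\|_{C[0,\eps]}>\eps^{1/3}\}\lesssim\eps^\nu .
\]
\end{proposition}

The proof uses two textbook estimates, which we prove for completeness.

\begin{lemma}\label{lem:incr}
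For every $k\ge2$, uniformly in $s,t\in[0,1]$ and $x,y\in\R$,
\[
\|u(t,x)-u(s,y)\|_k+\|H(t,x)-H(s,y)\|_k\lesssim|t-s|^{1/4}+|x-y|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $h=t-s\ge0$ and $d=|x-y|$. We have $(p_t*u_0)(x)=\int G_1(z)u_0(x+z\sqrt t)\,\d z$, so
\begin{equation}\label{det}
|(p_t*u_0)(x)-(p_s*u_0)(y)|\lesssim\min(1,\sqrt h+d).
\end{equation}
For $\xi\in\R$,
\[
\int_0^h\e^{-2\kappa\xi^2r}\,\d r+\big|\e^{-\kappa\xi^2h+i\xi(x-y)}-1\big|^2\int_0^s\e^{-2\kappa\xi^2r}\,\d r
\lesssim\min(\xi^{-2},h+d^2),
\]
and the left side equals $h$ at $\xi=0$. By \eqref{bdg} and Parseval's identity, the squared $L^k$-norm of the increment of the stochastic integral in \eqref{mild} is at most a constant times the sum of the left side over $\xi\in\pi\Z$. For $H$, the sum is replaced by the integral over $\xi\in\R$. Both the sum and the integral are $\lesssim\sqrt h+d$.
\end{proof}

\begin{lemma}\label{lem:chain}
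Let $k>8$ and $A,\theta,\eps>0$. Suppose that $X$ is a continuous process with $X(0)=0$ and that, for all $s,t\in[0,\eps]$,
\[
\|X(t)\|_k\le A\theta\eps^{1/4},\qquad\|X(t)-X(s)\|_k\le A|t-s|^{1/4}.
\]
Then $\big\|\,\|X\|_{C[0,\eps]}\big\|_k\le C_kA\sqrt\theta\,\eps^{1/4}$, where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Take the geometric mean of the two available bounds on an increment. It shows that the increment of $X$ over an interval of length $2^{-m}\eps$ has norm at most $A\sqrt{2\theta}\,2^{-m/8}\eps^{1/4}$. Let $\Delta_m$ be the largest absolute increment over the $2^m$ dyadic subintervals of $[0,\eps]$ of that length. Then $\|\Delta_m\|_k\le2^{m/k-m/8}A\sqrt{2\theta}\,\eps^{1/4}$, while $\|X\|_{C[0,\eps]}\le\sum_{m\ge0}\Delta_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:error}]
Fix $|x|\le1/2$, and let
\[
K_r(y)=p_r(x-y)\mathbf 1_{[-1,1]}(y)-G_r(x-y)\qquad(r>0,\ y\in\R).
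\]
This is a difference of two probability densities, so $\int|K_r|\le2$. Considering $|y|\le1$ and $|y|>1$ separately, we also find that $|K_r(y)|\le\sum_{n\ne0}G_r(n/2)\le2$. Therefore $\int K_r^2\le4$. By \eqref{mild},
\begin{align*}
\cE(t,x)={}&(p_t*u_0)(x)-u_0(x)+\int_{(0,t)\times\R}K_{t-s}(y)\,\sigma(u(s,y))\,W(\d s\,\d y)\\
&+\int_{(0,t)\times\R}G_{t-s}(x-y)\big[\sigma(u(s,y))-\sigma(u_0(x))\big]\,W(\d s\,\d y).
\end{align*}
Fix $k>8$. From \eqref{det}, \eqref{bdg}, and Lemma \ref{lem:incr}, we get for $t\le1$
\[
\|\cE(t,x)\|_k^2\lesssim t+\int_0^t\d r\int_\R G_r(z)^2\big(\sqrt t+|z|\big)\,\d z\lesssim t,
\]
because $\int G_r^2$ is a constant multiple of $r^{-1/2}$ and $\int G_r(z)^2|z|\,\d z$ does not depend on $r$. Lemma \ref{lem:incr} also gives $\|\cE(t,x)-\cE(s,x)\|_k\lesssim|t-s|^{1/4}$.

Lemma \ref{lem:chain} with $\theta=\eps^{1/4}$ now bounds the $L^k$-norm of $\|\cE(\cdot,x)\|_{C[0,\eps]}$ by a constant times $\eps^{3/8}$. By Markov's inequality, the probability in question is $\lesssim\eps^{k/24}$. Take $k\ge24\nu$.
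\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
After rotating $\T$, we may assume that $x=0$. Write $\sigma_0=|\sigma(u_0(0))|$ and $r=(\eps/\phi(\eps))^{1/4}$. Let $P(\eps)$ be the probability in the theorem, and let
\[
P_\pm(\eps)=\P\big\{\sigma_0\|H(\cdot,0)\|_{C[0,\eps]}\le r\pm\eps^{1/3}\big\}.
\]
By the triangle inequality and Proposition \ref{pr:error}, for every $\nu>0$,
\[
P_-(\eps)-O(\eps^\nu)\le P(\eps)\le P_+(\eps)+O(\eps^\nu).
\]
Since $\eps^{1/3}=o(r)$ and $\phi(\eps)\to\infty$, Proposition \ref{pr:H} and \eqref{scaling} give
\[
P_\pm(\eps)=\exp\big\{-(\Lambda\sigma_0^4+o(1))\,\phi(\eps)\big\}.
\]
This also holds if $\sigma_0=0$, for then $P_\pm(\eps)=1$ for small $\eps$. As $\phi(\eps)=O(|\log\eps|)$, we can fix $\nu$ so large that $\eps^\nu=o(P_-(\eps))$. The theorem follows.
\end{proof}

\section{Proofs of Corollary \ref{cor:chung} and Theorem \ref{th:flat}}\label{sec:flat}

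Let
\[
M(\eps,x)=\frac{\|H(\cdot,x)\|_{C[0,\eps]}}{\psi(\eps)},\qquad L(x)=\liminf_{\eps\downarrow0}M(\eps,x).
\]
By Proposition \ref{pr:H} and \eqref{scaling}, for every $a>0$ and uniformly in $x$,
\begin{equation}\label{Mprob}
\P\{M(\eps,x)\le a\}=|\log\eps|^{-\Lambda/a^4+o(1)}\qquad(\eps\downarrow0).
\end{equation}
By Lemma \ref{lem:incr} and Kolmogorov's continuity theorem, $u$ and $H$ are a.s.\ H\"older continuous of order $1/5$ on $[0,1]\times[-1,1]$. Hence so is $\cE$. Both results follow from the next statement.

\begin{proposition}\label{pr:cantor}
For $q\in[0,\infty]$ let $a_q=(\Lambda/(1+q))^{1/4}$. There is a deterministic compact set $E\subset[0,1/2]$, equal to $\{0\}$ when $q=0$, such that almost surely the minimum of $L$ over $E$ is attained and equals $a_q$.
\end{proposition}

\begin{proof}[Proof of Corollary \ref{cor:chung} and Theorem \ref{th:flat}, given Proposition \ref{pr:cantor}]
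Apply Proposition \ref{pr:error} with $\nu=3$ and $\eps=2^{-n}$ at the points of $4^{-n}\Z\cap[-\frac12,\frac12]$. The Borel--Cantelli lemma and the H\"older continuity of $\cE$ show that, almost surely,
\[
\sup_{|x|\le1/2}\|\cE(\cdot,x)\|_{C[0,\eps]}=O(\eps^{1/3})=o(\psi(\eps)).
\]
Thus a.s., for all $|x|\le1/2$ at once,
\begin{equation}\label{transfer}
M_u(\eps,x)=|\sigma(u_0(x))|\,M(\eps,x)+o(1).
\end{equation}
The case $q=0$ of Proposition \ref{pr:cantor} now gives Corollary \ref{cor:chung} at $x=0$, and so at any fixed $x$ by rotation. If $\chi\le\Lambda$, we obtain Theorem \ref{th:flat} by choosing $q$ with $a_q^4=\chi$.

If $\chi>\Lambda$, take $x=0$. By \eqref{Mprob}, $M(\eps,0)\to\infty$ in probability, so its upper limit is a.s.\ infinite. It is continuous in $\eps$ and its lower limit is $\Lambda^{1/4}$. Every point of $[\Lambda^{1/4},\infty]$ is therefore a subsequential limit, and \eqref{transfer} finishes the proof.
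\end{proof}

The localization in the next proof comes from \cite{LX,KKM}, and \cite{KKM} also uses polynomially many test points and Baire's theorem. We apply that theorem inside a Cantor set rather than on the line. The set is thin enough for a union bound to give the matching lower bound at all of its points. Measuring a test set by its covering numbers in this way is familiar from \cite{KLM,KPX}.

\begin{proof}[Proof of Proposition \ref{pr:cantor}]
Let $N=\{\lceil2^{j/q}\rceil:j\in\N\}$ if $0<q<\infty$. Let $N=\varnothing$ if $q=0$, and $N=\N$ if $q=\infty$. Define
\[
E=\Big\{\sum_{i\in N}\omega_i3^{-i}:\ \omega_i\in\{0,1\}\Big\},\qquad
E_n=\{x\in E:\ \omega_i=0\text{ for all }i>n\}.
\]
Then $E_n\subset3^{-n}\Z$, and each point of $E$ lies within $3^{-n}$ of $E_n$. If $q<\infty$, then $|N\cap[1,n]|=q\log_2n+O(1)$, so $|E_n|\asymp n^q$. If $q=\infty$, then $|E_n|=2^n$. A nonempty relatively open set $U\subset E$ contains all points of $E$ with some prescribed first $m$ digits. Hence $|E_n\cap U|\ge2^{-m}|E_n|$ for $n\ge m$.

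\smallskip\noindent
\emph{Lower bound.} We may assume that $q<\infty$. Fix $0<a<a_q$, and let $\eps_n=\exp(-n/\log n)$ for large $n$. By \eqref{Mprob},
\[
\P\Big\{\min_{x\in E_n}M(\eps_n,x)\le a\Big\}\le n^{q-\Lambda/a^4+o(1)},
\]
which is summable. So a.s.\ this minimum exceeds $a$ for all large $n$. Since $H$ is H\"older continuous and $3^{-n/5}=o(\psi(\eps_n))$, it follows that $\min_{x\in E}M(\eps_n,x)\ge a-o(1)$. For $\eps\in[\eps_{n+1},\eps_n]$ we have
\[
M(\eps,x)\ge M(\eps_{n+1},x)\,\psi(\eps_{n+1})/\psi(\eps_n),
\]
and the ratio $\psi(\eps_{n+1})/\psi(\eps_n)$ tends to $1$. Letting $a\uparrow a_q$, we find that a.s.\ $L\ge a_q$ everywhere on $E$.

\smallskip\noindent
\emph{Upper bound.} Fix $a>a_q$ and a nonempty relatively open $U\subset E$. Pick a finite $\beta\in[0,q]$ with $\Lambda/a^4<1+\beta$. For large $n$, pick $D_n\subset E_n\cap U$ with $|D_n|\asymp n^\beta$, and let $t_n=(n!)^{-4}$. The rectangles
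\[
Q_{n,x}=(t_{n+1},t_n]\times\big(x-\tfrac123^{-n},\,x+\tfrac123^{-n}\big)\qquad(x\in D_n)
\]
are pairwise disjoint as $(n,x)$ varies. On $[0,t_n]$ write $H(\cdot,x)=I_{n,x}+J_{n,x}$, where $I_{n,x}$ uses the noise inside $Q_{n,x}$ and $J_{n,x}$ uses the noise outside. These two Gaussian processes are independent. Their increments thus have smaller variances than those of $H(\cdot,x)$, and we may take both to be continuous.

The events $A_{n,x}=\{\|I_{n,x}\|_{C[0,t_n]}\le a\psi(t_n)\}$ are independent. By \eqref{anderson} and \eqref{Mprob}, $\P(A_{n,x})\ge n^{-\Lambda/a^4+o(1)}$. The sum of these probabilities over all $n$ and $x\in D_n$ diverges, so a.s.\ infinitely many of the $A_{n,x}$ occur.

Next, $G_r(z)\le1/(2|z|)\le3^n$ when $|z|\ge\frac123^{-n}$. Hence, for $t\le t_n$,
\[
\E[J_{n,x}(t)^2]\le\int_0^{t\wedge t_{n+1}}G_{2(t-s)}(0)\,\d s+3^nt_n
\lesssim\sqrt{t_{n+1}}+3^nt_n\lesssim n^{-2}\sqrt{t_n}.
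\]
All moments of a centered Gaussian variable are comparable, so Lemma \ref{lem:chain} applies with $\theta=1/n$. Together with Markov's inequality it yields, for every $k>8$,
\[
\P\big\{\|J_{n,x}\|_{C[0,t_n]}>n^{-1/4}t_n^{1/4}\big\}\lesssim n^{-k/4}.
\]
Take $k>4(1+\beta)$. By the Borel--Cantelli lemma, $\max_{x\in D_n}\|J_{n,x}\|_{C[0,t_n]}=o(\psi(t_n))$ a.s. Combining this with the previous paragraph, we obtain
\begin{equation}\label{dense}
\liminf_{n\to\infty}\ \inf_{x\in U}M(t_n,x)\le a\qquad\text{a.s.}
\end{equation}

Apply \eqref{dense} for all rational $a>a_q$ and all $U$ in a countable base of $E$. It follows that a.s.\ each of the relatively open sets
\[
\{x\in E:\ M(\eps,x)<a_q+1/m\text{ for some }\eps<1/m\},\qquad m\in\N,
\]
is dense in $E$. By Baire's theorem they have a common point $x$. That point satisfies $L(x)\le a_q$, and so $L(x)=a_q$ by the lower bound.
\end{proof}

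\end{document}
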